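\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\G}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[The wave equation on static singular space-times]{A short proof of local well-posedness for the wave equation on static singular space-times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
E.\ Mayerhofer proved a local existence and uniqueness theorem for the wave equation on static space-times whose metric is a generalized tensor field in the sense of Colombeau. We give an elementary proof of this theorem. Existence follows from conservation of energy and one integration by parts, and uniqueness from the energy inequality on a cone. No higher order energy tensors, curvature estimates or Gronwall arguments are needed. Of the four original assumptions on the metric we keep only local boundedness, and use it only for uniqueness.
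\end{abstract}

\maketitle

\section{Introduction}

C.\ J.\ S.\ Clarke \cite{Clarke} proposed to judge a space-time singularity by its effect on the Cauchy problem for a test field. For a metric of low regularity this problem involves products of distributions, and J.\ Vickers and J.\ Wilson \cite{VW} used Colombeau algebras to solve it on conical space-times. The main result of E.\ Mayerhofer's thesis \cite[Section 3.9]{May} is a local existence and uniqueness theorem for a wide class of generalized static space-times. Its proof has seven parts and rests on an infinite hierarchy of energy tensors, whose divergences are estimated through covariant derivatives of the curvature.

That method was extended to non-static metrics by J.\ Grant, E.\ Mayerhofer and R.\ Steinbauer \cite{GMS}; for a variant and a global theorem see \cite{HKS}. The alternative approach through symmetric hyperbolic systems \cite{HHSS} asks for logarithmic bounds on derivatives of the coefficients, which the metrics of \cite{May} need not satisfy.

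Our aim is a short proof of the theorem in \cite{May}, stated below as Theorem~\ref{main}. The work closest to ours is that of H.\ Deguchi and M.\ Oberguggenberger \cite[Theorem 3.1]{DO}. They solve $\partial_t^2u=\dv(c(x)\nabla u)$, with a scalar coefficient $c$, globally in space in an $L^2$-based Colombeau algebra. They estimate time derivatives by conservation of energy and recover space derivatives from the equation, a device familiar from classical regularity theory \cite[Section 7.2]{Evans}. We use the same device. Their passage to space derivatives relies on the spatial principal part being a multiple of the Laplacian. We replace it by a single inequality, valid for matrix coefficients and for all orders. Since our problem is local, we combine this with the classical energy argument on a cone \cite[Section 2.4.3]{Evans}.

\section{Preliminaries}

\subsection{Generalized functions and metrics}
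We follow \cite{GKOS,KS}. A net of numbers indexed by $\eps\in(0,1]$ is \emph{moderate} if it is $O(\eps^{-N})$ for some $N$, and \emph{negligible} if it is $O(\eps^m)$ for every $m$. A net of smooth functions is moderate (resp.\ negligible) if the supremum of each derivative over each compact set is. The special algebra $\G(X)$ on a manifold $X$ consists of the moderate nets modulo the negligible ones. Generalized tensor fields are defined in the same way.

Functions are real valued; complex data may be split into real and imaginary parts. All statements are meant for sufficiently small $\eps$, and the exponent $N$ may change from one occurrence to the next. We write $X\lesssim Y$ for $X\le\eps^{-N}Y$. Here $N$ and the threshold for $\eps$ may depend on the coefficients of the equation and on the order of differentiation, but not on the function being estimated.

A \emph{generalized Lorentz metric} on a four-dimensional manifold is a symmetric generalized $(0,2)$ tensor field $g$ with invertible determinant and index one. The eigenvalues of a representative are moderate, and their product is the determinant. The definition therefore amounts to the following: on each compact subset of a chart, a symmetric representative $(g^\eps_{\mu\nu})$ has
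\begin{equation}\label{eigen}
\text{one eigenvalue }\le-\eps^N\quad\text{and three eigenvalues }\ge\eps^N .
\end{equation}
This property is stable under negligible symmetric perturbations, so it holds for every symmetric representative. The d'Alembertian is given on representatives by the usual formula
\[
\Box u=|\det g|^{-1/2}\,\partial_\mu\bigl(|\det g|^{1/2}g^{\mu\nu}\partial_\nu u\bigr).
\]
Its coefficients are polynomials in $1/\det g$, the components of $g$ and their derivatives. Hence the class of $\Box u$ depends only on the classes of $g$ and $u$.

\subsection{The smooth wave equation}
Let $\rho>0$ be a smooth function and $a$ a smooth symmetric positive definite $3\times3$ matrix, both depending only on the space variable $x$. With $\nabla$ and $\dv$ the Euclidean operators in $x$, put
\[
Pu:=\rho\,\partial_t^2u-\dv(a\nabla u),\qquad e(u):=\rho\,(\partial_tu)^2+a\nabla u\cdot\nabla u .
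\]
The product rule gives the energy identity
\begin{equation}\label{energy}
\partial_t\,e(u)=2\dv(\partial_tu\;a\nabla u)+2\,\partial_tu\;Pu .
\end{equation}

We use two classical results. The first is the Sobolev inequality $\sup|f|\le C\|f\|_{H^s}$ for $s>n/2$, on $\R^n$ or on an $n$-dimensional torus. The second is the existence of smooth solutions.

\begin{theorem}\label{smooth}
Let $\rho$ and $a$ be as above on a flat three-dimensional torus $\T$. For all $v,w\in C^\infty(\T)$ there is $u\in C^\infty(\R\times\T)$ with $Pu=0$, $u(0,\cdot)=v$ and $\partial_tu(0,\cdot)=w$.
\end{theorem}

This is \cite[Theorem 3.2.11]{BGP} for the normally hyperbolic operator $\rho^{-1}P$ on the globally hyperbolic manifold $\R\times\T$ with metric $-dt^2+\rho a^{-1}$. We apply it for each fixed $\eps$, as \cite{May} applies the smooth theory. It supplies no information about the dependence on $\eps$.

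\section{Description of the method}

In static coordinates the wave equation becomes $Pu=0$ (Section~\ref{setting}). We then proceed as follows.
\begin{enumerate}
\item Part A shows that the spatial part of $P$ gains one derivative at the cost of a power of $\eps$.
\item Part B combines this with conservation of energy: on a torus, moderate data have moderate solutions.
\item Part C shows that, on a double cone, a moderate solution with negligible data and negligible right hand side is negligible.
\item Part D deduces the theorem, using a cut-off to pass to the torus.
\end{enumerate}

\section{The assumptions}\label{setting}

\subsection{Generalized static space-times}
\begin{definition}[cf.\ {\cite[Section 3.3]{May}}]
A generalized Lorentz metric $g$ on $\mathcal M$ is \emph{static} if there is a smooth vector field $\xi$ with the following properties.
\begin{enumerate}
\item $\xi$ is time-like: $g_\eps(\xi,\xi)\le-\eps^N$ on each compact set.
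\item $\xi$ is a Killing field: $\mathcal L_\xi g=0$ as a generalized tensor field.
\item Every point lies on a space-like hypersurface orthogonal to $\xi$.
\end{enumerate}
\end{definition}

Fix such a hypersurface $\Sigma$, a point $p\in\Sigma$ and an open neighborhood $U$ of $p$. Our only further assumption is:
\begin{enumerate}
\item[(H)] The components of $g_\eps$ and $g_\eps^{-1}$ are $O(1)$ on compact subsets of $U$.
\end{enumerate}
This is independent of the representative, since the inverses of two representatives differ by a negligible net. Condition (H) is the first of the four assumptions in \cite[Section 3.3.2]{May}. The other three are bounds $O(\eps^{-k})$ on the $k$-th derivatives of $g_\eps$, a bound on the derivatives of the normalized Killing field, and a causality condition. We do not need them.

Given $v,w\in\G(\Sigma)$, the initial value problem is
\begin{equation}\label{ivp}
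\Box u=0,\qquad u|_\Sigma=v,\qquad (\xi u)|_\Sigma=w .
\end{equation}

\subsection{The equation in static coordinates}
The vector $\xi(p)$ is not tangent to $\Sigma$, for otherwise orthogonality would make $g_\eps(\xi,\xi)(p)$ negligible. The flow of $\xi$ thus provides coordinates $(t,x)$, centered at $p$, on a cylinder
\[
Z=(-\delta,\delta)\times B_\delta\subset U,\qquad B_\delta:=\{x\in\R^3:|x|<\delta\},
\]
in which $\xi=\partial_t$ and $\Sigma=\{t=0\}$.

Take a symmetric representative of $g$. By the Killing equation $\partial_tg^\eps_{\mu\nu}$ is negligible. Integrating in $t$, so is $g^\eps_{\mu\nu}(t,x)-g^\eps_{\mu\nu}(0,x)$. By orthogonality $g^\eps_{0i}(0,x)$ is negligible for $i=1,2,3$. Therefore $g$ is also represented on $Z$ by
\[
-V_\eps(x)^2dt^2+h^\eps_{ij}(x)\,dx^idx^j,\qquad
V_\eps:=\sqrt{-g^\eps_{00}(0,\cdot)},\quad h^\eps_{ij}:=g^\eps_{ij}(0,\cdot).
\]
After decreasing $\delta$, all estimates hold uniformly on $Z$. By \eqref{eigen}, we have $V_\eps^2\ge\eps^N$ and $h_\eps\ge\eps^NI$. Consequently the nets
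\[
\rho_\eps:=V_\eps^{-1}\sqrt{\det h_\eps},\qquad a_\eps:=V_\eps\sqrt{\det h_\eps}\;h_\eps^{-1}
\]
satisfy the condition
\begin{equation}\label{coeff}
(\rho_\eps)_\eps\text{ and }(a_\eps)_\eps\text{ are moderate},\qquad \rho_\eps\ge\eps^N,\qquad a_\eps\ge\eps^NI .
\end{equation}
Since $a_\eps/\rho_\eps=V_\eps^2h_\eps^{-1}$, assumption (H) gives a constant $c\ge1$, independent of $\eps$, with
\begin{equation}\label{speed}
a_\eps\le c^2\rho_\eps I\qquad\text{on }B_\delta .
\end{equation}

For this representative, $\Box=-(V\sqrt{\det h})^{-1}P$, and the factor in front of $P$ is invertible in $\G(Z)$. So \eqref{ivp} is equivalent to the following equations between generalized functions:
\begin{equation}\label{ivp2}
Pu=0,\qquad u|_{t=0}=v,\qquad\partial_tu|_{t=0}=w .
\end{equation}
From now on we mostly omit the index $\eps$.

\section{An elliptic estimate (Part A)}

In Parts A and B we work on a flat three-dimensional torus $\T$, with arbitrary coefficients $\rho$ and $a$ satisfying \eqref{coeff} on $\T$. We put
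\[
Lf:=\dv(a\nabla f),\qquad A:=\rho^{-1}L,\qquad
\|f\|_k^2:=\sum_{|\alpha|\le k}\int_\T|\partial^\alpha f|^2\,dx .
\]

\begin{lemma}\label{elliptic}
For each $k\ge0$ we have, for all $f\in C^\infty(\T)$,
\[
\|f\|_{k+1}\lesssim\|Af\|_k+\|f\|_k .
\]
\end{lemma}

\begin{proof}
Let $|\alpha|\le k$ and $z:=\partial^\alpha f$. The commutator $Q:=\partial^\alpha L-L\partial^\alpha$ is a differential operator of order at most $k+1$ with moderate coefficients, and $Lz=\partial^\alpha(\rho Af)-Qf$. The Leibniz rule therefore gives $\|Lz\|_0\lesssim\|Af\|_k+\|f\|_{k+1}$. Using $a\ge\eps^NI$ and integrating by parts, we obtain
\[
\|\nabla z\|_0^2\lesssim\int_\T a\nabla z\cdot\nabla z\,dx=-\int_\T z\,Lz\,dx
\lesssim\|f\|_k\bigl(\|Af\|_k+\|f\|_{k+1}\bigr).
\]
Sum over $\alpha$, add $\|f\|_0^2$, and use $\|f\|_0\le\|f\|_k\le\|f\|_{k+1}$. This yields
\[
\|f\|_{k+1}^2\lesssim\|f\|_{k+1}\bigl(\|Af\|_k+\|f\|_k\bigr),
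\]
which is the claim.
\end{proof}

\section{Moderate bounds via time derivatives (Part B)}

Let $\mathcal S$ be the set of all nets $u$ of smooth functions on $\R\times\T$ which solve $\partial_t^2u=Au$ for small $\eps$ and whose data $v=u(0,\cdot)$ and $w=\partial_tu(0,\cdot)$ are moderate.

\begin{proposition}\label{moderate}
Every $u\in\mathcal S$ is moderate on $\R\times\T$.
\end{proposition}

\begin{proof}
Since $A$ does not depend on $t$, the net $\partial_tu$ solves the same equation as $u$. Its data $w$ and $Av$ are moderate by \eqref{coeff}. Thus $\mathcal S$ is closed under $\partial_t$.

Fix $\tau>0$ and set $M_k(u):=\sup_{|t|\le\tau}\|u(t,\cdot)\|_k$. We show by induction on $k$ that $M_k(u)$ is moderate \emph{for all} $u\in\mathcal S$.

Integrating \eqref{energy} over $\T$ shows that $\int_\T e(u)\,dx$ is constant in time. As $\rho\ge\eps^N$, it follows that
\[
M_0(\partial_tu)^2\lesssim\int_\T(\rho w^2+a\nabla v\cdot\nabla v)\,dx ,
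\]
and the right hand side is moderate. Hence so is $M_0(u)\le\|v\|_0+\tau M_0(\partial_tu)$.

For the inductive step, Lemma~\ref{elliptic} and $Au=\partial_t^2u$ give
\[
M_{k+1}(u)\lesssim M_k(\partial_t^2u)+M_k(u).
\]
Both terms on the right are moderate, because $u$ and $\partial_t^2u$ belong to $\mathcal S$.

Finally, the Sobolev inequality on $\T$ bounds $|\partial_t^j\partial_x^\alpha u|$ on $[-\tau,\tau]\times\T$ by a constant times $M_{|\alpha|+2}(\partial_t^ju)$, which is moderate.
\end{proof}

\section{Negligible bounds on a double cone (Part C)}

We return to the coefficients of Section~\ref{setting}. Put $r:=\delta/2$ and
\[
D:=\{(t,x):|x|+c|t|<r\}\subset Z .
\]

\begin{proposition}\label{negligible}
Let $u$ be a moderate net on $D$. If $Pu$ is negligible on $D$, and $u(0,\cdot)$ and $\partial_tu(0,\cdot)$ are negligible on $B_r$, then $u$ is negligible on $D$.
\end{proposition}

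\begin{proof}
\emph{Step 1. The $L^2$ norm.} Fix $0<R<r$ and let $K:=\{|x|+c|t|\le R\}$, a compact subset of $D$. For $0\le t<R/c$ put
\[
E(t):=\int_{|x|\le R-ct}e(u)\,dx .
\]
With $n=x/|x|$, identity \eqref{energy} and the divergence theorem give
\[
E'(t)=\int_{|x|=R-ct}\bigl(2\,\partial_tu\;a\nabla u\cdot n-c\,e(u)\bigr)\,dS
+2\int_{|x|\le R-ct}\partial_tu\;Pu\,dx .
\]
The Cauchy--Schwarz inequality for $a$, together with \eqref{speed}, shows that
\[
2\,|\partial_tu\;a\nabla u\cdot n|\le2c\,\sqrt\rho\,|\partial_tu|\,\sqrt{a\nabla u\cdot\nabla u}\le c\,e(u).
\]
The boundary integral is thus non-positive, and
\[
E(t)\le E(0)+2\int_K|\partial_tu|\,|Pu|\,dx\,dt .
\]
The right hand side does not depend on $t$. It is negligible, since the data and $Pu$ are negligible while $\rho$, $a$ and $\partial_tu$ are moderate. The same argument applies to $u(-t,x)$. As $\rho\ge\eps^N$, we conclude that $\|\partial_tu\|_{L^2(K)}$ is negligible. So is $\|u\|_{L^2(K)}$, because
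\[
u(t,x)=u(0,x)+\int_0^t\partial_tu(s,x)\,ds
\]
and the segment of integration stays in $K$.

\emph{Step 2. The derivatives.} It is a standard principle that a moderate net need only be tested for negligibility at order zero; see \cite[Theorem 1.2.3]{GKOS}, and \cite{DO} for its use in $L^2$. Here is the argument in our case. Let $\varphi\in C_c^\infty(D)$ and choose $R$ so that $K$ contains the support of $\varphi$. The Cauchy--Schwarz inequality for the Fourier transform gives
\[
\|\varphi u\|_{H^k(\R^4)}^2\le\|\varphi u\|_{L^2(\R^4)}\,\|\varphi u\|_{H^{2k}(\R^4)}\qquad(k\ge0).
\]
The first factor is negligible by Step 1, and the second is moderate. By the Sobolev inequality, every derivative of $\varphi u$ has a negligible supremum. Since $\varphi$ may be taken equal to $1$ near any compact subset of $D$, the net $u$ is negligible.
\end{proof}

\section{Existence and uniqueness (Part D)}

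\begin{theorem}\label{main}
Let $(\mathcal M,g)$ be a generalized static space-time, let $p\in\Sigma$, and assume \textup{(H)} on an open neighborhood $U$ of $p$. Then $p$ has an open neighborhood $D\subset U$ such that, for all $v,w\in\G(\Sigma)$, the initial value problem \eqref{ivp} has exactly one solution $u\in\G(D)$.
\end{theorem}

\begin{proof}
Let $D$ be the double cone of Part C. It suffices to consider \eqref{ivp2}.

\emph{Existence.} Regard $B_\delta$ as a subset of the torus $\T=\R^3/(2\delta\mathbb Z)^3$. Choose $\chi\in C_c^\infty(B_\delta)$ with $0\le\chi\le1$ and $\chi=1$ on $B_r$. The coefficients
\[
\chi\rho_\eps+1-\chi,\qquad\chi a_\eps+(1-\chi)I
\]
satisfy \eqref{coeff} on $\T$. If $(v_\eps)_\eps$ and $(w_\eps)_\eps$ represent $v$ and $w$, then $\chi v_\eps$ and $\chi w_\eps$ are moderate on $\T$. For each small $\eps$, Theorem~\ref{smooth} gives a solution $u_\eps$ with these coefficients and data; for the remaining $\eps$ put $u_\eps=0$. By Proposition~\ref{moderate}, the net $(u_\eps)_\eps$ is moderate. Since $\chi=1$ on $B_r$, its class solves \eqref{ivp2} on $(-\delta,\delta)\times B_r$, and this set contains $D$.

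\emph{Uniqueness.} Any representative of the difference of two solutions in $\G(D)$ satisfies the hypotheses of Proposition~\ref{negligible}. Hence the difference is zero in $\G(D)$.
\end{proof}

Problem \eqref{ivp} involves only the classes of $g$, $v$ and $w$. Uniqueness in $\G(D)$ therefore includes independence of all representatives, in particular of the one chosen for the metric.

\section{Possible generalizations}

Assumption (H) entered only through \eqref{speed}, and \eqref{speed} was used only in Part C. Thus a local solution exists on \emph{every} generalized static space-time. It is unique on a double cone as soon as the coordinate speed of light is bounded as $\eps\to0$.

In \cite[Section 3.11]{May} it is suggested that (H) might be relaxed to logarithmic growth. By the above, this is harmless for existence. Uniqueness on a bounded neighborhood, however, can be lost.

\begin{example}
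On $\R^4$ let $g_\eps=-c_\eps^2dt^2+|dx|^2$ with $c_\eps^2=1+\log(1/\eps)$. Let $W$ be an open neighborhood of the origin on which $|x|<R$. Choose $\psi\in C_c^\infty((-1,1))$ with $\psi(0)=1$, and put
\[
u_\eps(t,x):=\psi(x^1+c_\eps t-R-1).
\]
This moderate net solves the wave equation, and its Cauchy data vanish on $W\cap\{t=0\}$. It takes the value $1$ at the points $((R+1)/c_\eps,0)$, which tend to the origin. Hence its class in $\G(W)$ is not zero.
\end{example}

Finally, Part B depends on the fact that $\partial_t$ commutes with $P$. We make no claim to reprove the results of \cite{GMS,HKS} for non-static metrics.

\end{document}
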